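\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\rr}{\mathbf{R}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\ee}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Exp}[1]{\mathrm{e}^{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\linv}{\lambda^\epsilon_{\mathrm{inv}}}
\newcommand{\TT}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

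\begin{document}
\title{Global large deviations for entropy production\\
in the joint large-time and vanishing-noise limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the entropy production of the diffusion
\[
 \mathrm dX_s=c(X_s)\dd s+\sqrt{2\epsilon}\dd W_s ,
\]
where $c$ is a confining vector field of class $C^1$ whose zeros and recurrent
dynamics are arbitrary. We prove a global large deviation principle at speed $t$
as $\epsilon\to0$ and $\epsilon t\to\infty$; the latter condition cannot be
weakened. The rate function is computed from the linearisations of $c$ at its
zeros and from one further number, the largest normalised circulation of $c$
along a loop. The result covers the steady-state canonical functional and all
boundary terms of moderate growth. For asymptotically linear drifts, we also
determine how quadratic boundary terms change the tails.
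\end{abstract}

\tableofcontents

\section{Introduction}

A stationary diffusion
\begin{equation}\label{eq:sde}
 \mathrm dX_s=c(X_s)\dd s+\sqrt{2\epsilon}\dd W_s
\end{equation}
in $\rr^N$ differs from its time reversal unless $c$ is a gradient, a fact going
back to A.N.~Kolmogorov~\cite{K37}. The log-likelihood ratio of the two path
measures on $[0,t]$ is the \emph{canonical entropy production}. Up to a function
of $X_0$ and $X_t$, it equals
\begin{equation}\label{eq:Sigma}
 \Sigma_t:=\frac1\epsilon\int_0^t\ip{c(X_s),\circ\,\mathrm dX_s}
 =\frac1\epsilon\int_0^t\ip{c(X_s),\mathrm dX_s}+\int_0^t\dv c(X_s)\dd s .
\end{equation}
Other \emph{boundary terms} give other physical quantities, such as the work of a
nonconservative force. The large deviations of these functionals $\cS_t^\epsilon$
are the subject of the fluctuation theorem~\cite{K98,LS99}, and may depend on the
boundary terms far from the mean~\cite{vZC03}.

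At fixed $\epsilon$, global large deviation principles (\textsc{ldp}) were proved
by L.~Bertini and G.~Di~Ges\`u for bounded perturbations of a
gradient~\cite{BDG15}, by V.~Jak\v si\'c, C.-A.~Pillet and A.~Shirikyan for
harmonic networks~\cite{JPS17}, and recently by H.~Ge for the canonical
functional of a large class of diffusions~\cite{Ge26}. For small noise,
deviations of $\cS^\epsilon_t/t$ of order $\epsilon^{-1}$ have speed $t/\epsilon$
and are described in~\cite{BDG15} and by L.~Bertini, D.~Gabrielli and
C.~Landim~\cite{BGL22}. Deviations of order one are not resolved on that scale.

The latter were studied by R.~Raqu\'epas~\cite{R24}, whose Theorem~6.5 is our
starting point. It gives an \textsc{ldp} as $t\to\infty$ and then $\epsilon\to0$,
on an interval around the mean. The drift is $c=-\nabla V+b$, where $V$ is a Morse
function (Assumption~(ND) there) and $b$ is dominated by $\nabla V$ everywhere
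(Assumption~(RB)). This excludes degenerate equilibria and periodic orbits, and
Remark~3.6 there explains why the method cannot give a global result. A case with
periodic orbits is explored numerically in~\cite{WRXZ24}, and a WKB analysis on a
ring is given in~\cite{PD18}. Related eigenvalue asymptotics are known under
nondegeneracy assumptions~\cite{Ki80,FS97,PRR15}, and for degenerate zeros on the
circle~\cite{Ko26}.

Here we remove the restriction to an interval, both structural assumptions, and
the need to take the limits one after the other. In Section~\ref{sec:setup}, we
state our assumptions and introduce the number
\[
 \kappa=\sup_{\gamma\text{ loop}}\frac{\oint\ip{c,\mathrm d\gamma}}{\oint|c|\,|\mathrm d\gamma|}\in[0,1].
\]
Section~\ref{sec:epf} defines the functionals. In Section~\ref{sec:lin}, we attach
to each zero $z$ of $c$ an explicit function $e_z$, depending only on $Dc(z)$.

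Section~\ref{sec:main} contains our \emph{first main result},
Theorem~\ref{thm:main}. For the steady-state canonical functional, and for
boundary terms of moderate growth, it says that
\[
 \pp\{t^{-1}\cS_t^\epsilon\approx\varsigma\}\asymp\Exp{-te_*(\varsigma)},\qquad
 e_*(\varsigma)=\sup_{\kappa|1-2\alpha|<1}\Big(-\alpha\varsigma-\max_{c(z)=0}e_z(\alpha)\Big),
\]
for \emph{all} $\varsigma\in\rr$, whenever $\epsilon\to0$ and $\epsilon t\to\infty$.
The formula reflects two mechanisms. The process can fluctuate near the zeros of
$c$, and it can run through a number of order $\epsilon t$ of macroscopic loops.
The loops take a vanishing fraction of the time, but they fix the slopes of the
tails. The two estimates behind the theorem are proved in
Section~\ref{sec:proofs}.

For the remaining boundary terms of~\cite{R24}, the theorem gives a local
\textsc{ldp}. We show in Section~\ref{sec:bdry} that a global one can fail to
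exist in that generality. Our \emph{second main result},
Theorem~\ref{thm:bdry}, restores it, with modified tails, when the drift and the
boundary term are asymptotically homogeneous.

Several tools are borrowed. The gauges of Section~\ref{sec:setup} are
subsolutions of a Hamilton--Jacobi equation, built as in weak KAM
theory~\cite{FS05}; see~\cite{Be07} for a related regularisation. They serve as
exponential weights in the manner of Agmon. The convexity argument in the lower
bound is that of Ruelle and Lanford; see~\cite[Ch.\,6]{DZ}.

\section{Setup, definitions and preliminary results}\label{sec:setup}

Throughout, $\epsilon$ is small, $C$ denotes constants independent of $\epsilon$,
$t$ and the starting point, and the parameters $\alpha$ and $\beta$ are related by
\[
 \beta=1-2\alpha .
\]

\subsection{Assumptions on the drift}

The following two assumptions are always in force.
\begin{description}
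\item[Assumption (GB).] The field $c:\rr^N\to\rr^N$ is of class $C^1$, and
$\|Dc\|\le L(1+|c|^2)$ for some constant $L$.
\item[Assumption (CF).] For some positive-definite matrix $\Gamma$,
$\limsup_{|x|\to\infty}\ip{c(x),\Gamma x}/|x|<0$.
\end{description}
Both follow from Assumptions (L0), (L1) and (RB) of~\cite{R24}, since (RB) gives
$|c|\ge\frac12|\nabla V|$. Both are invariant under linear changes of
coordinates, so any constant nondegenerate diffusion matrix is covered as well.

By (CF), $|c|$ is bounded away from zero near infinity and $c$ points into large
ellipsoids. Hence $Z:=\{c=0\}$ is compact and, by Brouwer's theorem, nonempty. The
next lemma is proved in Appendix~\ref{app:prob}.

\begin{lemma}\label{lem:inv}
The diffusion does not explode and has a unique invariant law $\linv$, with a
positive continuous density $\rho^\epsilon$. On compact sets,
$\log\rho^\epsilon=O(\epsilon^{-1})$ uniformly. There are a closed ball $K_0$ and
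$a_0>0$ such that $\linv(K_0)\ge\frac12$ and such that the stationary process
satisfies $\pp\{X_1,\dots,X_n\notin K_0\}\le\Exp{(C-a_0n)/\epsilon}$ for all $n$.
\end{lemma}

\subsection{Loops and gauges}

A \emph{path} is a Lipschitz map $\gamma:[0,T]\to\rr^N$, and a \emph{loop} is a
path with $\gamma(0)=\gamma(T)$. Set
\[
 w(\gamma):=\int_0^T\ip{c(\gamma),\dot\gamma}\dd s,\qquad
 \ell(\gamma):=\int_0^T|c(\gamma)||\dot\gamma|\dd s,\qquad
 A(\gamma):=\frac14\int_0^T|\dot\gamma-c(\gamma)|^2\dd s .
\]
Let $\kappa\in[0,1]$ be the least number such that $|w|\le\kappa\ell$ on all
loops, and let
\[
 \cF:=\{\alpha\in\rr:\kappa|\beta|<1\}\supseteq(0,1).
\]
Note that $\kappa=0$ exactly when $c$ is a gradient, and that $\kappa=1$ if $c$
has a nonconstant periodic orbit. We have
\begin{equation}\label{eq:repar}
 A(\gamma)+\alpha w(\gamma)=\frac14\int_0^T\big(|\dot\gamma|^2+|c(\gamma)|^2\big)\dd s-\frac\beta2w(\gamma)
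 \ \ge\ \frac12\big(\ell(\gamma)-\beta w(\gamma)\big).
\end{equation}
Reparametrising $\gamma$ to have speed $|c|+\eta$, with $\eta$ small, brings the
two sides arbitrarily close.

\begin{definition}
A locally Lipschitz function $U:\rr^N\to\rr$ is a \emph{$\beta$-gauge} if
$|\beta c+\nabla U|\le\theta|c|$ almost everywhere, for some $\theta<1$. It is a
\emph{$\beta$-gauge at infinity} if this holds outside some ball.
\end{definition}

The following lemma is proved in Appendix~\ref{app:gauge}.

\begin{lemma}\label{lem:gauge}
Let $\alpha\in\cF$. Then a $\beta$-gauge exists. Moreover, for every
$\beta$-gauge at infinity $U$, there are $\theta<1$ and smooth functions
$U_\epsilon$ such that, on all of $\rr^N$,
\[
 |U_\epsilon-U|\le C,\qquad|\beta c+\nabla U_\epsilon|\le\theta(|c|+\epsilon),\qquad
 \|D^2U_\epsilon\|\le C(1+|c|^2).
\]
\end{lemma}

\section{Entropy production functionals}\label{sec:epf}

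\subsection{Definition and assumptions on the boundary terms}

Given an initial law $\lambda^\epsilon$ and a continuous function $h^\epsilon$, set
\[
 \cS_t^\epsilon:=h^\epsilon(X_0)-h^\epsilon(X_t)+\Sigma_t,\qquad
 \chi_t^\epsilon(\alpha):=\ee\,\Exp{-\alpha\cS_t^\epsilon}.
\]
The \emph{steady-state canonical functional} is the case $\lambda^\epsilon=\linv$,
$h^\epsilon=\log\rho^\epsilon$. The functional associated with $g$ in~\cite{R24}
is the case $h^\epsilon=\log g-V/\epsilon$, and $g\equiv1$ gives the work of $b$.
\begin{description}
\item[Assumption (B0).] On compact sets, $h^\epsilon=O(\epsilon^{-1})$ uniformly,
and $\lambda^\epsilon(K)\ge\Exp{-C/\epsilon}$ for some closed ball $K$ centred at
the origin.
\end{description}
By Lemma~\ref{lem:inv}, the steady-state canonical functional satisfies (B0).

\begin{definition}
A value $\alpha\in\cF$ is \emph{admissible} if there are a $\beta$-gauge at
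infinity $U$ and conjugate exponents $p,p'\in[1,\infty]$ such that
\begin{equation}\label{eq:adm}
 \big\|\Exp{\alpha h^\epsilon-U/2\epsilon}\big\|_{p}\
 \big\|\Exp{-\alpha h^\epsilon+U/2\epsilon}\lambda^\epsilon\big\|_{p'}\le\Exp{C/\epsilon}.
\end{equation}
The norms refer to Lebesgue measure, and $\lambda^\epsilon$ is identified with its
density. For $p=\infty$, the second norm is the total mass and no density is
needed.
\end{definition}

\begin{lemma}\label{lem:adm}
\begin{enumerate}
\item[i.] If $\lambda^\epsilon$ has density $\Exp{h^\epsilon}$, then every
$\alpha\in(0,1)$ is admissible.
\item[ii.] Let $c=-\nabla V+b$ with $V\in C^2$ and $|b|=o(|\nabla V|)$ at
infinity, and let $h^\epsilon=\log g^\epsilon-V/\epsilon$. Suppose that
$\epsilon|\log g^\epsilon|\le\eta V+C_\eta$ for every $\eta>0$, and that
$\int\Exp{aV/\epsilon}\dd\lambda^\epsilon\le\Exp{C/\epsilon}$ for some
$a\in(0,1]$. Then every $\alpha\in\cF$ is admissible.
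\end{enumerate}
\end{lemma}
\begin{proof}
For i, take $U=0$ and $p=1/\alpha$; both norms equal $1$. For ii, take
$U=(\beta-1+a)V$ and $p=\infty$. Then $\beta c+\nabla U=(a-1)\nabla V+\beta b$, so
$U$ is a gauge at infinity. The function
$\alpha h^\epsilon-U/2\epsilon=\alpha\log g^\epsilon-aV/2\epsilon$ lies between
$-(aV+C)/\epsilon$ and $C/\epsilon$.
\end{proof}

\subsection{A representation for the moment-generating function}

For $f\ge0$, let $P_t^\alpha f(x):=\ee^x[\Exp{-\alpha\Sigma_t}f(X_t)]$. These
operators form a semigroup, and
\begin{equation}\label{eq:mgf}
 \chi_t^\epsilon(\alpha)=\int\Exp{-\alpha h^\epsilon}P_t^\alpha\Exp{\alpha h^\epsilon}\dd\lambda^\epsilon .
\end{equation}
Since there is no explosion, Girsanov's formula gives, with
$\omega:=x+\sqrt{2\epsilon}W$,
\begin{equation}\label{eq:FK}
 P_t^\alpha f(x)=\ee\big[\Exp{F_t}f(\omega_t)\big],\qquad
 F_t:=\frac\beta{2\epsilon}\int_0^t\ip{c(\omega),\circ\,\mathrm d\omega}
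 -\int_0^t\Big(\frac{|c|^2}{4\epsilon}+\frac{\dv c}2\Big)(\omega_s)\dd s .
\end{equation}
Brownian motion started from Lebesgue measure is reversible. Under time reversal,
the first integral changes sign and the second does not. Therefore
\begin{equation}\label{eq:dual}
 \int f_1\,P_t^\alpha f_2\dd x=\int f_2\,P_t^{1-\alpha}f_1\dd x\qquad(f_1,f_2\ge0).
\end{equation}
For the same reason, the steady-state canonical functional is the log-likelihood
ratio of the path measure and its reversal. It thus satisfies
\begin{equation}\label{eq:ES}
 \ee f(-\cS_t^\epsilon)=\ee\big[\Exp{-\cS_t^\epsilon}f(\cS_t^\epsilon)\big]\qquad(f\ge0).
\end{equation}

\section{The affine case}\label{sec:lin}

Fix $z\in Z$ and let $G:=Dc(z)$, which may be singular or unstable. Applying the
definition of $\kappa$ to the loops $z+r\gamma$ and letting $r\to0$, we find that
every loop satisfies
\begin{equation}\label{eq:linloop}
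 2\Big|\int\ip{G\gamma,\dot\gamma}\dd s\Big|\le\kappa\int\big(|\dot\gamma|^2+|G\gamma|^2\big)\dd s .
\end{equation}
For $\xi>0$ and $\alpha\in\cF$, set
\[
 M_\beta(\xi):=\xi^2+G^\TT G+\mathrm i\beta\xi(G-G^\TT),\qquad
 e_z(\alpha):=-\frac12\tr G-\frac1{2\pi}\int_0^\infty\log\det\frac{M_\beta(\xi)}{\xi^2}\dd\xi .
\]

\begin{lemma}\label{lem:ez}
The function $e_z(\alpha)$ is well defined and continuous in $z\in Z$. It is
convex and differentiable in $\alpha\in\cF$, and $e_z(1-\alpha)=e_z(\alpha)$.
\end{lemma}
\begin{proof}
For $\gamma(s)=\operatorname{Re}(\Exp{\mathrm i\xi s}v)$ with $v\in\mathbf C^N$,
the mean of $|\dot\gamma|^2+|G\gamma|^2-2\beta\ip{G\gamma,\dot\gamma}$ over a
period is $\frac12v^*M_\beta(\xi)v$. Write
$M_\beta=M_0^{1/2}(1+\beta\Theta)M_0^{1/2}$. Then $\Theta$ is Hermitian,
$\Theta^\TT=-\Theta$, and $\|\Theta\|\le\min\{\kappa,2\|G\|/\xi\}$
by~\eqref{eq:linloop}. In particular the spectrum of $\Theta$ is symmetric, and
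\[
 \log\det(\xi^{-2}M_\beta)=\log\det(1+\xi^{-2}G^\TT G)+\tfrac12\log\det(1-\beta^2\Theta^2).
\]
This is even and concave in $\beta$. Together with its $\beta$-derivative, it is
bounded in modulus by $C\log(1+C\xi^{-2})$, uniformly in $z\in Z$ and locally
uniformly in $\alpha\in\cF$. Dominated convergence concludes the proof.
\end{proof}

\begin{remark}
If $\xi_1,\dots,\xi_{2N}$ are the roots of the even polynomial $\det M_\beta$,
integration gives $e_z(\alpha)=-\frac12\tr G-\frac14\sum_k|\operatorname{Im}\xi_k|$.
In the setting of~\cite[\S6]{R24}, let $X$ be the maximal solution of the Riccati
equation used there and let $G':=\beta Db(z)-2X$. Then
$M_\beta(\xi)=(\mathrm i\xi-G')^*(\mathrm i\xi-G')$, so $e_z$ is the function
called $e_j$ there. In the plane, with $\mathsf J$ the rotation by $\pi/2$,
\begin{equation}\label{eq:rot}
 G=\pm1+a\mathsf J\quad\text{gives}\quad e_z(\alpha)=\mp1-\sqrt{1+4\alpha(1-\alpha)a^2}.
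\end{equation}
\end{remark}

\begin{proposition}\label{prop:kernel}
Let $\alpha\in\cF$. For $\epsilon=1$ and the affine drift $y\mapsto v+Gy$, the
operator $P_T^\alpha$ has the kernel
\[
 (4\pi T)^{-N/2}\Exp{-a_T(y,y')}\Delta_T(z),
\]
where $a_T(y,y')$ is the minimum of $A+\alpha w$, computed with this drift, over
paths from $y$ to $y'$ in time $T$. The factor $\Delta_T(z)$ does not depend on
$v$, $y$ or $y'$, and $T^{-1}\log\Delta_T(z)\to e_z(\alpha)$ as $T\to\infty$,
uniformly in $z\in Z$.
\end{proposition}
\begin{proof}
By~\eqref{eq:linloop}, the quadratic part of $A+\alpha w$ is coercive on $H^1_0$.
There is thus a unique minimiser $\gamma$, which solves a linear equation and is
smooth. In~\eqref{eq:FK}, condition on $\omega_T=y'$ and use the Cameron--Martin
formula to replace $\omega$ by $\gamma+\zeta$, where $\zeta/\sqrt2$ is a standard
Brownian bridge from $0$ to $0$. The terms linear in $\zeta$ add up to minus the
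first variation at $\gamma$, so they vanish. This gives the kernel, with
\[
 \Delta_T(z)=\Exp{-T\tr G/2}\,\ee\,\Exp{\Xi},\qquad
 \Xi:=\frac\beta2\int_0^T\ip{G\zeta,\circ\,\mathrm d\zeta}-\frac14\int_0^T|G\zeta|^2\dd s .
\]
Write $\zeta=\zeta^0-\zeta^0(0)$, where
$\zeta^0(s)=\sum_{n\ge1}\operatorname{Re}(\Exp{\mathrm i\xi_ns}v_n)$ and
$\xi_n=2\pi n/T$. The $v_n\in\mathbf C^N$ are independent, with densities
proportional to $\exp(-\frac T8\xi_n^2|v_n|^2)$. The symmetric part of $G$ does not
contribute to the Stratonovich integral, so L\'evy's series for the stochastic
area~\cite{L51} yields
\[
 \Xi=-\frac T8\sum_{n\ge1}v_n^*\big(M_\beta(\xi_n)-\xi_n^2\big)v_n-\frac T4|G\zeta^0(0)|^2 .
\]
The exponential of the first term has expectation
$\prod_n\det(\xi_n^{-2}M_\beta(\xi_n))^{-1}$. Indeed, since
$M_\beta\ge(1-\kappa|\beta|)\xi^2$, the same Gaussian integral bounds the partial
products in $\mathrm L^q$ for some $q>1$. After tilting by this exponential, the
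$v_n$ are independent centred Gaussian vectors with $\ee|v_n|^2\le C/(T\xi_n^2)$.
Hence $\zeta^0(0)$ is centred Gaussian with variance at most $CT$, and the second
term contributes a factor between $(1+CT^2)^{-N/2}$ and $1$. Thus
\[
 \frac1T\log\Delta_T(z)=-\frac12\tr G-\frac1T\sum_{n\ge1}\log\det\frac{M_\beta(\xi_n)}{\xi_n^2}+O\Big(\frac{\log T}T\Big).
\]
The summand is jointly continuous in $(z,\xi)$ and is dominated by the decreasing
integrable function in the proof of Lemma~\ref{lem:ez}. The Riemann sums therefore
converge uniformly in $z$.
\end{proof}

\section{The rate function in the joint limit}\label{sec:main}

From now on, limits indexed by $\epsilon,t$ are taken as $\epsilon\to0$ and
$\epsilon t\to\infty$. For $\alpha\in\cF$, $J\subseteq\cF$ and $\varsigma\in\rr$, set
\[
 e(\alpha):=\max_{z\in Z}e_z(\alpha),\qquad
 e_*^J(\varsigma):=\sup_{\alpha\in J}\big(-\alpha\varsigma-e(\alpha)\big),\qquad e_*:=e_*^{\cF}.
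\]
The function $e_*$ is convex, and Lemma~\ref{lem:ez} gives the Gallavotti--Cohen
symmetry $e_*(\varsigma)-e_*(-\varsigma)=-\varsigma$. If $\kappa>0$, then $e_*$ is
finite everywhere and
\[
 \lim_{\varsigma\to\pm\infty}e_*(\varsigma)/|\varsigma|=\tfrac12(\kappa^{-1}\mp1).
\]
We first give two planar examples.

\begin{example}
Let $c(x)=-x+a(|x|)\mathsf Jx$, where $a\not\equiv0$ is smooth with compact support
in $(0,\infty)$, and let $a_*:=\max|a|$. Only the second term contributes to $w$
on loops, and circles are optimal, so $\kappa=a_*/\sqrt{1+a_*^2}$. Since
$e\equiv0$, we get $e_*(\varsigma)=|\varsigma|/(2\kappa)-\varsigma/2$. The
hypotheses of~\cite[Thm.\,6.5]{R24} hold for $g\equiv1$ in the steady state, but
its interval of validity has empty interior.
\end{example}

\begin{example}\label{ex:cycle}
Let $c(x)=(1-|x|^2)x+a\mathsf Jx$ with $a\ne0$. The unit circle is a limit cycle,
so $\kappa=1$. By~\eqref{eq:rot},
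\[
 e_*(\varsigma)=1-\frac\varsigma2+\sqrt{(1+a^2)\Big(1+\frac{\varsigma^2}{4a^2}\Big)}
 \quad\text{for }|\varsigma|\le2a^2,\qquad e_*(\varsigma)=2\quad\text{for }\varsigma\ge2a^2 .
\]
Here $\inf e_*>0$, because typical values of $\cS^\epsilon_t/t$ escape to $+\infty$.
\end{example}

The proofs of the next two propositions are postponed to Section~\ref{sec:proofs}.

\begin{proposition}\label{prop:upper}
Let $\alpha\in\cF$, let $U$ be a $\beta$-gauge at infinity and let $\delta>0$.
Then, for all small $\epsilon$ and all $t\ge0$,
\[
 P_t^\alpha\Exp{U/2\epsilon}\le\Exp{C/\epsilon+t(e(\alpha)+\delta)}\,\Exp{U/2\epsilon}\quad\text{on }\rr^N .
\]
\end{proposition}

Since a gauge exists and is locally bounded, it follows that, for $\alpha\in\cF$
and compact $K$,
\begin{equation}\label{eq:pinned}
 \sup_{x\in K}\ee^x\big[\Exp{-\alpha\Sigma_t};X_t\in K\big]\le\Exp{C/\epsilon+t(e(\alpha)+\delta)} .
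\end{equation}

\begin{proposition}\label{prop:lower}
For every closed ball $K$ centred at the origin and every open set $O\subseteq\rr$,
\[
 \liminf_{\epsilon,t}\frac1t\log\inf_{x\in K}\pp^x\{t^{-1}\Sigma_t\in O,\ X_t\in K\}\ge-\inf_Oe_* .
\]
\end{proposition}

\begin{corollary}\label{cor:mgf}
Under \textnormal{(B0)}, $\lim_{\epsilon,t}t^{-1}\log\chi_t^\epsilon(\alpha)$ equals
$e(\alpha)$ if $\alpha$ is admissible, and $+\infty$ if $\kappa|\beta|>1$.
\end{corollary}
\begin{proof}
Let $\alpha$ be admissible and let $\tilde P:=\Exp{-U/2\epsilon}P_t^\alpha\Exp{U/2\epsilon}$.
Proposition~\ref{prop:upper} bounds the norm of $\tilde P$ on bounded functions.
Applied to $1-\alpha$ and $-U$, and combined with~\eqref{eq:dual}, it gives the
same bound on $\mathrm L^1$, hence on every $\mathrm L^p$. By~\eqref{eq:mgf},
\eqref{eq:adm} and H\"older's inequality, the upper limit is at most $e(\alpha)$.
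For any $\alpha$, Proposition~\ref{prop:lower} and (B0) show that the lower limit
is at least $\sup_\varsigma(-\alpha\varsigma-e_*(\varsigma))$. This supremum equals
$e(\alpha)$ on $\cF$ and $+\infty$ outside its closure.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that \textnormal{(GB)}, \textnormal{(CF)} and \textnormal{(B0)} hold, and
let $J$ be the set of admissible values. For every bounded Borel set $E\subset\rr$,
\begin{equation}\label{eq:ldp}
 -\inf_{\operatorname{int}E}e_*
 \le\liminf_{\epsilon,t}\frac1t\log\pp\{t^{-1}\cS_t^\epsilon\in E\}
 \le\limsup_{\epsilon,t}\frac1t\log\pp\{t^{-1}\cS_t^\epsilon\in E\}
 \le-\inf_{\operatorname{cl}E}e_*^J .
\end{equation}
If $\cS_t^\epsilon$ is the steady-state canonical functional, or if $J=\cF$, then
\eqref{eq:ldp} holds with $e_*$ on both sides. In these cases $E$ may be any Borel
set when $\kappa<1$, and any Borel set bounded above when $\kappa=1$.
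\end{theorem}

Example~\ref{ex:cycle}, with $E=\rr$, shows that the last proviso is needed.

\begin{proof}
The lower bound, for any $E$, follows from Proposition~\ref{prop:lower} and (B0).
Call $\alpha\in\cF$ \emph{good} if, for all $r\in\rr$,
\[
 \limsup_{\epsilon,t}\frac1t\log\pp\{\alpha\cS_t^\epsilon\le rt\}\le r+e(\alpha).
\]
Admissible values are good, by Corollary~\ref{cor:mgf} and Markov's inequality. If
all elements of a set $J$ are good, covering by half-lines gives the upper bound
with $e_*^J$ on compact sets. A positive good value gives exponential tightness at
$-\infty$, and a negative one gives it at $+\infty$. Since $\cF$ contains negative
values when $\kappa<1$, only the steady-state canonical case remains. As $e$ is
continuous, it suffices to show there that every $\alpha\in\cF\setminus\{0,1\}$ is
good. Lemma~\ref{lem:adm}.i covers $\alpha\in(0,1)$.

\medskip\noindent\textbf{Step 1: $\alpha<0$.}
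We prolong the trajectory until both ends lie in $K_0$; recurrence is used for a
related purpose in~\cite{Ge26}. Take the stationary process indexed by $\rr$, and
write $\cS_{[s,u]}$ for the functional on $[s,u]$, which is additive in the
interval. By~\eqref{eq:dual}, $P_j^1\rho^\epsilon=\rho^\epsilon$ almost everywhere,
and $\int P_i^1(\rho^\epsilon f)\dd x=\int\rho^\epsilon f\dd x$ for $f\ge0$. By the
Markov property, these identities say that $\exp(-\cS_{[t,t+j]})$ and
$\exp(-\cS_{[-i,0]})$ have conditional mean $1$ given $(X_s)_{0\le s\le t}$.

Fix $\eta>0$ and let $n:=\lceil\eta t\rceil$. With conditional probability at
least $1-2n\Exp{-\eta t}\ge\frac12$, all the variables $\cS_{[-i,0]}$ and
$\cS_{[t,t+j]}$ with $1\le i,j\le n$ are at least $-\eta t$. By
Lemma~\ref{lem:inv},
\[
 \pp\{\cS_t^\epsilon\ge\varsigma t\}\le4\Exp{(C-a_0n)/\epsilon}
 +2\sum_{i,j=1}^n\pp\big\{\cS_{[-i,t+j]}\ge(\varsigma-2\eta)t,\ X_{-i}\in K_0,\ X_{t+j}\in K_0\big\}.
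\]
The first term is superexponentially small in $t$. Since
$\log\rho^\epsilon=O(\epsilon^{-1})$ on $K_0$, Markov's inequality
and~\eqref{eq:pinned} bound each term of the sum by
\[
 \exp\big(\alpha(\varsigma-2\eta)t+C/\epsilon+(t+i+j)(e(\alpha)+\eta)\big).
\]
Taking the joint limit and then letting $\eta\to0$ shows that $\alpha$ is good.

\medskip\noindent\textbf{Step 2: $\alpha>1$.}
By~\eqref{eq:ES}, $\pp\{\cS_t^\epsilon\le\varsigma t\}\le\Exp{\varsigma t}\pp\{\cS_t^\epsilon\ge-\varsigma t\}$.
Step~1, applied to $1-\alpha$, bounds the exponential rate of the right-hand side
by $\varsigma-(1-\alpha)\varsigma+e(1-\alpha)=\alpha\varsigma+e(\alpha)$.
\end{proof}

\begin{remark}
The bounds~\eqref{eq:ldp} imply the same bounds for $t\to\infty$ followed by
$\epsilon\to0$. For that iterated limit, the proof only needs
$\lambda^\epsilon(K)>0$ and finiteness in~\eqref{eq:adm}. Also, $e_*^J=e_*$ on
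$-\partial e(J)$, so~\eqref{eq:ldp} contains a local \textsc{ldp}.

This recovers~\cite[Thm.\,6.5]{R24} without (ND). Indeed, Assumption~(IP) there
says that $U=(\beta-1+2/p)V$ is a $\beta$-gauge for which the norms
in~\eqref{eq:adm} are finite. If the parameters of (IP) depend on $\epsilon$, use
\cite[Prop.\,4.3]{R24}, by which $\lim_{t\to\infty}t^{-1}\log\chi_t^\epsilon(\alpha)$
exists and is the same for all data satisfying (IP) at $\alpha$. Its limit as
$\epsilon\to0$ is then $e(\alpha)$, by Corollary~\ref{cor:mgf} applied with
$g\equiv1$, $\lambda^\epsilon\propto\Exp{-V/\epsilon}$ and $p=2$.
\end{remark}

\begin{example}[The condition $\epsilon t\to\infty$ is sharp]
Let $V$ be smooth on $\rr^2$, equal to $|x|^2$ near infinity, with $\min V=0$ and
$V=1+\frac12|x-z|^2$ on a ball around some point $z$. Let $b=a(|x-z|)\mathsf J(x-z)$
be smooth and supported in that ball, with $a=1$ near $0$. For $c=-\nabla V+b$, we
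have $\rho^\epsilon\propto\Exp{-V/\epsilon}$, and the steady-state canonical
functional is $\epsilon^{-1}\int\ip{b,\circ\,\mathrm dX}$. The global minimum gives
$e\ge0$, and~\eqref{eq:rot} gives $e(\alpha)\ge-2\alpha$. Hence $e_*=0$ on $[0,2]$.

Now take a smooth function with compact support in $\{V>\frac12\}$ that equals $1$
on the support of $b$. Dynkin's formula and stationarity give
$\pp\{\cS_t^\epsilon\ne0\}\le C(1+t)\Exp{-1/(3\epsilon)}$. The lower bound
in~\eqref{eq:ldp} therefore fails for $E=(1,2)$ whenever $t\to\infty$ with
$\epsilon t$ bounded.
\end{example}

\section{Proofs of Propositions~\ref{prop:upper} and~\ref{prop:lower}}\label{sec:proofs}

We use the following scaling repeatedly. For $x\in\rr^N$ and $R>0$, the process
$(X-x)/R$ solves~\eqref{eq:sde} with drift $R^{-1}c(x+R\,\cdot)$ and noise
$\epsilon/R^2$, and it has the same $\Sigma_t$ as $X$.

\subsection{Upper bound}

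Take $U_\epsilon$ and $\theta$ from Lemma~\ref{lem:gauge}. In the notation
of~\eqref{eq:FK}, set
\[
 \cE_t:=\exp\Big(F_t+\frac{U_\epsilon(\omega_t)-U_\epsilon(x)}{2\epsilon}\Big),\qquad
 m_t^\epsilon:=\sup_{x\in\rr^N}\ee\,\cE_t .
\]
Since $|U_\epsilon-U|\le C$, it suffices to show that
$m_t^\epsilon\le C\Exp{t(e(\alpha)+\delta)}$.

\medskip\noindent\textbf{Step 1: A moment bound.}
Let $B:=\beta c+\nabla U_\epsilon$, and let $q\ge1$ satisfy $q\theta^2<1$. By
It\^o's formula, $\cE_t^q$ is the product of $\exp\int_0^t\Psi_q(\omega_s)\dd s$
and a positive local martingale started at $1$, where
\begin{equation}\label{eq:Psi}
 \Psi_q:=\frac{q^2|B|^2-q|c|^2}{4\epsilon}+\frac q2\dv(B-c)\le C-\frac{\eta|c|^2}\epsilon .
\end{equation}
The inequality holds for some $\eta>0$ and all small $\epsilon$, because
$|B|\le\theta(|c|+\epsilon)$ and $|\dv(B-c)|\le C(1+|c|^2)$. Fixing such a $q>1$,
we obtain
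\begin{equation}\label{eq:moment}
 \ee\Big[\cE_t^q\exp\Big(\frac\eta\epsilon\int_0^t|c(\omega_s)|^2\dd s\Big)\Big]\le\Exp{Ct}.
\end{equation}

\medskip\noindent\textbf{Step 2: Blow-up at a fixed time.}
We claim that, for each $T>0$,
\begin{equation}\label{eq:blow}
 \limsup_{\epsilon\to0}m_T^\epsilon\le(1-\theta^2)^{-N/2}\sup_{z\in Z}\Delta_T(z).
\end{equation}
Consider any sequence $\epsilon\to0$ and any starting points $x_\epsilon$. Along a
subsequence, one of two cases occurs.

In the first case, $|c(x_\epsilon)|/\sqrt\epsilon\to\infty$. By (GB), the function
$\arctan|c|$ is $L$-Lipschitz, so
\[
 |c(\omega_s)|\ge\arctan|c(x_\epsilon)|-L\sqrt{2\epsilon}\,|W_s| .
\]
Hence $\epsilon^{-1}\int_0^T|c(\omega_s)|^2\dd s\to\infty$ in probability. By
H\"older's inequality and~\eqref{eq:moment}, $\ee\,\cE_T\to0$.

In the second case, $c(x_\epsilon)/\sqrt\epsilon\to v\in\rr^N$ and
$x_\epsilon\to z\in Z$. Set
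\[
 c_\epsilon(y):=\frac{c(x_\epsilon+\sqrt\epsilon y)}{\sqrt\epsilon},\qquad
 u_\epsilon(y):=\frac{U_\epsilon(x_\epsilon+\sqrt\epsilon y)-U_\epsilon(x_\epsilon)}\epsilon .
\]
Then $c_\epsilon$ converges in $C^1_{\mathrm{loc}}$ to $c_0(y):=v+Dc(z)y$.
Moreover $|\beta c_\epsilon+\nabla u_\epsilon|\le\theta(|c_\epsilon|+\sqrt\epsilon)$,
and $D^2u_\epsilon$ is locally bounded uniformly in $\epsilon$. Along a further
subsequence, $u_\epsilon\to u$ in $C^1_{\mathrm{loc}}$, with $u(0)=0$ and
$|\beta c_0+\nabla u|\le\theta|c_0|$. Thus $\cE_T$ converges in probability to the
corresponding variable for the drift $c_0$, noise $1$ and weight $u$. It is
uniformly integrable by~\eqref{eq:moment}, so Proposition~\ref{prop:kernel} gives
\[
 \ee\,\cE_T\to\Delta_T(z)\,(4\pi T)^{-N/2}\int\Exp{-a_T(0,y)+u(y)/2}\dd y .
\]
Along the minimising path $\gamma$ from $0$ to $y$,
\[
 a_T(0,y)-\frac{u(y)}2
 =\frac14\int_0^T\big(|\dot\gamma|^2+|c_0|^2-2\ip{\beta c_0+\nabla u,\dot\gamma}\big)\dd s
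 \ge\frac{1-\theta^2}4\int_0^T|\dot\gamma|^2\dd s\ge\frac{(1-\theta^2)|y|^2}{4T}.
\]
Integrating over $y$ proves~\eqref{eq:blow}.

\medskip\noindent\textbf{Step 3: Iteration.}
By Proposition~\ref{prop:kernel}, we can fix $T$ so that the right-hand side
of~\eqref{eq:blow} is less than $\Exp{T(e(\alpha)+\delta)}$. The Markov property
gives $m^\epsilon_{s+t}\le m^\epsilon_sm^\epsilon_t$, and~\eqref{eq:moment} gives
$m_s^\epsilon\le C$ for $s\le T$. The bound for all $t$ follows.\qed

\subsection{Lower bound}

We need a version of the Freidlin--Wentzell lower bound.

\begin{lemma}\label{lem:path}
Let $\gamma:[0,T]\to\rr^N$ be a path and let $\delta>0$. For small $\epsilon$ and
$|x-\gamma(0)|\le\sqrt\epsilon$,
\[
 \pp^x\big\{|X_T-\gamma(T)|\le\sqrt\epsilon,\ |\epsilon\Sigma_T-w(\gamma)|\le\delta\big\}\ge\Exp{-(A(\gamma)+\delta)/\epsilon}.
\]
This is uniform for $T$ in a compact subset of $(0,\infty)$, for
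$|\gamma|+|\dot\gamma|$ bounded, and for nonexplosive drifts in a bounded subset of
$C^1_{\mathrm{loc}}$.
\end{lemma}
\begin{proof}
Adding $(1-s/T)(x-\gamma(0))$ to $\gamma(s)$ changes $A$ and $w$ by $o(1)$, so we
may assume $x=\gamma(0)$. Let $\mathbf Q$ be the law of $\omega=\gamma+\sqrt{2\epsilon}W$.
By Girsanov's formula,
\[
 \epsilon\log\frac{\mathrm d\pp^x}{\mathrm d\mathbf Q}
 =\sqrt{\frac\epsilon2}\int_0^T\ip{c(\omega)-\dot\gamma,\mathrm dW}-\frac14\int_0^T|c(\omega)-\dot\gamma|^2\dd s .
\]
This differs from $-A(\gamma)$, and $\epsilon\Sigma_T$ differs from $w(\gamma)$, by
terms that tend to zero in $\mathbf Q$-probability, with the stated uniformity.
Finally, $\mathbf Q\{|\omega_T-\gamma(T)|\le\sqrt\epsilon\}$ is bounded away from
zero.
\end{proof}

Applied to segments, the lemma lets the process move from any point of a compact
set to within $\sqrt\epsilon$ of any other, in any prescribed bounded time at
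least $1$, with probability at least $\Exp{-C/\epsilon}$ and with
$|\Sigma|\le C/\epsilon$. We call this a \emph{transfer}. Since
$\epsilon t\to\infty$, a bounded number of transfers has no effect on the estimates
below. Set
\[
 I(\varsigma):=-\lim_{\delta\to0}\liminf_{\epsilon,t}\frac1t\log\inf_{x\in K}
 \pp^x\{|t^{-1}\Sigma_t-\varsigma|<\delta,\ X_t\in K\},\qquad
 I^*(\alpha):=\sup_\varsigma\big(-\alpha\varsigma-I(\varsigma)\big).
\]
We shall prove that $I=e_*$, which implies Proposition~\ref{prop:lower}.

\medskip\noindent\textbf{Step 1: Convexity.}
By its definition, $I$ is nonnegative and lower semicontinuous. The Markov property
at time $t/2$ shows that it is midpoint convex, hence convex.
By~\eqref{eq:pinned}, $I^*\le e$ on $\cF$.

\medskip\noindent\textbf{Step 2: $I^*\ge e$ on $\cF$.}
Fix $z\in Z$, and let $Y$ be the diffusion with drift $Dc(z)y$ and noise $1$. For
$\alpha\in\cF$, the minimum $a_T(y,y')$ is bounded uniformly in $|y|,|y'|\le1$ and
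$T\ge2$. For the upper bound, use a path that waits at the origin. For the lower
bound, join both endpoints to the origin in unit time and apply~\eqref{eq:linloop}
to the resulting loop. Proposition~\ref{prop:kernel} thus gives
\[
 \lim_{T\to\infty}\frac1T\log\ee^y\big[\Exp{-\alpha\Sigma_T};|Y_T|<1\big]=e_z(\alpha)\qquad(\alpha\in\cF),
\]
uniformly in $|y|\le1$. Fix $\alpha\in\cF$ and let $\varsigma:=-e_z'(\alpha)$. Under
the probability measures obtained by tilting with
$\Exp{-\alpha\Sigma_T}\mathbf 1_{|Y_T|<1}$, Chernoff's bound and the
differentiability of $e_z$ show that $\Sigma_T/T\to\varsigma$ in probability,
uniformly in $y$. Undoing the tilt, we find for each $\delta>0$ a time $T$ such that
\[
 \inf_{|y|\le1}\pp^y\{|Y_T|<1,\ |T^{-1}\Sigma_T-\varsigma|<\delta\}
 >\exp\big(T(\alpha\varsigma+e_z(\alpha)-(|\alpha|+1)\delta)\big).
\]
The drift of $(X-z)/\sqrt\epsilon$ converges to that of $Y$ in $C^1_{\mathrm{loc}}$.
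Hence the pair $((X_T-z)/\sqrt\epsilon,\Sigma_T)$ converges in law along any
convergent sequence of rescaled starting points. The event above is open, so the
same bound holds for $(X-z)/\sqrt\epsilon$ when $\epsilon$ is small.

Now transfer from $K$ to $z$, concatenate $\lfloor(t-2)/T\rfloor$ such blocks, and
transfer back to $K$ in the remaining time. Letting $\delta\to0$ gives
$I(\varsigma)\le-\alpha\varsigma-e_z(\alpha)$. Thus $I^*(\alpha)\ge e_z(\alpha)$, and
$I$ is somewhere finite.

\medskip\noindent\textbf{Step 3: $I^*(\alpha)=+\infty$ if $\kappa|\beta|>1$.}
Some loop satisfies $\ell<\beta w$. After the reparametrisation described
below~\eqref{eq:repar}, we have a loop $\gamma$ with $A(\gamma)+\alpha w(\gamma)<0$.
Fix $a>0$. Transfer to $\gamma(0)$, follow $\gamma$ a total of
$\lfloor a\epsilon t\rfloor$ times using Lemma~\ref{lem:path}, and transfer back to
$K$. This takes time $O(\epsilon t)=o(t)$, so
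\[
 I(\varsigma+aw(\gamma))\le I(\varsigma)+aA(\gamma)\qquad(\varsigma\in\rr).
\]
Choosing $\varsigma$ with $I(\varsigma)<\infty$, we get
$I^*(\alpha)\ge-\alpha\varsigma-I(\varsigma)-a(A(\gamma)+\alpha w(\gamma))$. This
diverges as $a\to\infty$.

\medskip\noindent\textbf{Step 4: Conclusion.}
The convex lower semicontinuous function $I^*$ equals $e$ on the open interval
$\cF$ and $+\infty$ outside its closure. Its values at the endpoints are therefore
the limits of $e$, and the Fenchel--Moreau theorem gives $I=e_*$.\qed

\section{Boundary terms that change the tails}\label{sec:bdry}

We first show that the hypotheses of~\cite[Thm.\,6.5]{R24} do not imply a global
\textsc{ldp}, with any rate function.

\begin{example}
Let $\psi:\rr\to[0,1]$ be smooth, supported in $(1,2)$ and equal to $1$ on
$[\frac43,\frac53]$. Let $R_n:=4^{n^2}$ and
$\phi(x):=\eta\sum_{n\ge1}R_n^2\psi(|x|/R_n)$. Take $V=\frac12|x|^2+\phi$,
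$b=\nabla\phi$, $g\equiv1$, and the uniform initial law on the unit ball. For small
$\eta>0$, all hypotheses of~\cite{R24} hold; for the boundary terms, see Lemma~3.4
there. Here $X$ is an Ornstein--Uhlenbeck process and
$\cS_t^\epsilon=\phi(X_t)/\epsilon$.

Let $n$ be large. If $\epsilon t=\eta R_n^2$, then
$\pp\{\cS_t^\epsilon/t=1\}\ge\Exp{-4t/\eta}$. If $\epsilon t=R_nR_{n+1}$, then
$\cS_t^\epsilon/t>\frac12$ forces $|X_t|\ge R_{n+1}$, which has probability at most
$\exp(-tR_{n+1}/(4R_n))$. No rate function is compatible with both estimates,
either at fixed $\epsilon$ or as $\epsilon\to0$.
\end{example}

The obstruction is oscillation between scales, which we now exclude.
\begin{description}
\item[Assumption (AH).] The drift is globally Lipschitz, with
$\ip{c(x),\Gamma x}\le C-|x|^2$, and $h^\epsilon=H/\epsilon$ for a continuous
function $H$. As $R\to\infty$, $R^{-1}c(R\,\cdot)\to c_\infty$ and
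$R^{-2}H(R\,\cdot)\to H_\infty$ locally uniformly. Either $\lambda^\epsilon$ is
supported in a fixed ball, or $\lambda^\epsilon=\linv$.
\end{description}
The choice $H=0$ gives $\Sigma_t$ itself, and $H=-V$ gives the work of $b$. We use
the subscript $\infty$ for quantities computed with $c_\infty$. By scaling,
$|w_\infty|\le\kappa\ell_\infty$ on loops. For $\kappa|\beta|\le1$, set
\[
 \Phi_\beta(y):=\inf\{\ell_\infty(\gamma)-\beta w_\infty(\gamma):\gamma\text{ a path from }0\text{ to }y\}.
\]
As in Appendix~\ref{app:gauge}, $\Phi_\beta$ is finite and locally Lipschitz, with
$|\beta c_\infty+\nabla\Phi_\beta|\le|c_\infty|$ almost everywhere. It is
homogeneous of degree $2$ in $y$ and concave in $\beta$. Let $J_\infty$ be the
interval of those $\alpha\in\cF$ for which, on all of $\rr^N$,
\begin{equation}\label{eq:Jinf}
 \Phi_\beta\ge2\alpha H_\infty\qquad\text{and}\qquad\Phi_1+\Phi_{-\beta}\ge-2\alpha H_\infty .
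\end{equation}
The second condition is imposed only when $\lambda^\epsilon=\linv$.

\begin{theorem}\label{thm:bdry}
Under \textnormal{(AH)}, the bounds~\eqref{eq:ldp} hold with $e_*^{J_\infty}$ on both
sides, for every Borel set $E$ if $\kappa<1$ and for every Borel set bounded above
if $\kappa=1$.
\end{theorem}

\begin{proof}
Since $\ip{c_\infty(x),\Gamma x}\le-|x|^2$ and $|c_\infty(x)|\le C|x|$, there is a
positive multiple $Q$ of $\ip{x,\Gamma x}$ such that $Q$ and $2Q$ are $1$-gauges
for $c_\infty$. They are then $\beta$-gauges for $\beta$ near $1$. Integrating along
paths gives $\Phi_\beta\ge2Q$ and $\Phi_{-\beta}\ge-Q$ for such $\beta$. Hence
$J_\infty$ contains all sufficiently small $\alpha\in\cF$.

\medskip\noindent\textbf{Step 1: Upper bound.}
It suffices to show that $\alpha:=(1-r)\alpha'$ is good whenever
$\alpha'\in J_\infty$ and $r\in(0,1)$. With $\beta':=1-2\alpha'$, set
\[
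 U_1:=(1-r)\Phi_{\beta'}+rQ,\qquad U_2:=-(1-r)\Phi_{-\beta'}+rQ,\qquad U_0:=(1-r)\Phi_1+2rQ .
\]
Since $|c-c_\infty|=o(|c|)$ at infinity, $U_1$ and $U_2$ are $\beta$-gauges at
infinity for $c$, and $U_0$ is a $1$-gauge at infinity. Since
$H-H_\infty=o(|x|^2)$, the first condition in~\eqref{eq:Jinf} gives
$2\alpha H\le U_1+C$. If $\lambda^\epsilon$ is supported in a fixed ball, then
$\alpha$ is admissible with $U=U_1$ and $p=\infty$, and we are done.

Let $\lambda^\epsilon=\linv$. We claim that, for some fixed $T$,
\begin{equation}\label{eq:switch}
 P_T^\alpha\Exp{U_1/2\epsilon}\le\Exp{C/\epsilon}\Exp{U_2/2\epsilon}.
\end{equation}
Let $U_{1,\epsilon}$ and $U_{2,\epsilon}$ be given by Lemma~\ref{lem:gauge}. Repeat
the computation leading to~\eqref{eq:Psi}, with $q=1$ and the time-dependent weight
$U_{2,\epsilon}+(s/T)(U_{1,\epsilon}-U_{2,\epsilon})$. The only new term is
\[
 \frac{U_{1,\epsilon}-U_{2,\epsilon}}{2\epsilon T}\le\frac{C(1+|c|^2)}{\epsilon T}.
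\]
For large $T$, its unbounded part is absorbed by $-\eta|c|^2/\epsilon$, which
proves~\eqref{eq:switch}.

Next, let $\tilde U_0$ be the convolution of $U_0$ with a fixed mollifier. Both
$|\tilde U_0-U_0|$ and $\|D^2\tilde U_0\|$ are $O(1+|x|)$, and $\tilde U_0$ is still a
$1$-gauge at infinity. With $\Lambda:=\epsilon\Delta+\ip{c,\nabla}$ and
$f:=\Exp{\tilde U_0/2\epsilon}$, we have
\[
 \frac{\epsilon\Lambda f}f=\frac{|c+\nabla\tilde U_0|^2-|c|^2}4+\frac\epsilon2\Delta\tilde U_0\le-1
\]
outside a fixed ball. As in Appendix~\ref{app:prob}, it follows that
$\int f\dd\linv\le\Exp{C/\epsilon}$. The second condition in~\eqref{eq:Jinf} gives
$U_2-2\alpha H_\infty\le U_0-rQ$, hence $U_2-2\alpha H\le\tilde U_0+C$. Using
\eqref{eq:mgf}, Proposition~\ref{prop:upper} over time $t-T$, and
then~\eqref{eq:switch}, we obtain
\[
 \chi_t^\epsilon(\alpha)\le\Exp{C/\epsilon+t(e(\alpha)+\delta)}\int\Exp{(U_2-2\alpha H)/2\epsilon}\dd\linv
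 \le\Exp{C'/\epsilon+t(e(\alpha)+\delta)} .
\]
Thus $\alpha$ is good.

\medskip\noindent\textbf{Step 2: Lower bound.}
By Theorem~\ref{thm:main}, we only need to treat neighbourhoods of points
$\varsigma$ with $e_*^{J_\infty}(\varsigma)<e_*(\varsigma)$. For such a point, the
concave function $\alpha\mapsto-\alpha\varsigma-e(\alpha)$ exceeds its supremum over
$J_\infty$ at some $\alpha_1\in\cF$. That supremum is its value at the endpoint
$\alpha_0$ of $J_\infty$ nearest to $\alpha_1$. Pick
$\varsigma_0\in-\partial e(\alpha_0)$. Then
\[
 e_*^{J_\infty}(\varsigma)=e_*(\varsigma_0)-\alpha_0(\varsigma-\varsigma_0),\qquad
 (\alpha_1-\alpha_0)(\varsigma-\varsigma_0)<0 .
\]
Let $\alpha$ lie strictly between $\alpha_0$ and $\alpha_1$. Then
$\alpha\notin J_\infty$, and $\alpha(\varsigma-\varsigma_0)<0$ because $0$ is in the
closure of $J_\infty$. By~\eqref{eq:repar} and the sentence following it, we have
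$\bar A+\alpha\sigma<0$ in one of two situations.
\begin{itemize}
\item If the first condition in~\eqref{eq:Jinf} fails at $y$, then
$\bar A=A_\infty(\gamma)$ and $\sigma=w_\infty(\gamma)-H_\infty(y)$, for a suitable
path $\gamma$ from $0$ to $y$.
\item If the second fails at $y$, then $\bar A=A_\infty(\gamma')+A_\infty(\gamma)$
and $\sigma=w_\infty(\gamma)+H_\infty(y)$, for suitable paths $\gamma'$ from $0$ to
$y$ and $\gamma$ from $y$ to $0$.
\end{itemize}
Since $\bar A\ge0$, the number $a:=(\varsigma-\varsigma_0)/\sigma$ is positive. Let
$R^2:=a\epsilon t\to\infty$. The process $X/R$ has noise $1/(at)$, and its drift is
bounded in $C^1_{\mathrm{loc}}$ and tends to $c_\infty$. After a transfer to the
origin, Lemma~\ref{lem:path} lets it follow the given paths with probability at
least $\Exp{-at(\bar A+o(1))}$.

In the first situation, we place $\gamma$ at the end of $[0,t]$. In the second, we
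use stationarity to start in $K_0$ at a negative time, and we place $\gamma'$ just
before time $0$ and $\gamma$ just after it. In both, the excursion and its boundary
term add $at(\sigma+o(1))=t(\varsigma-\varsigma_0+o(1))$ to $\cS_t^\epsilon$. On the
rest of $[0,t]$, we apply Proposition~\ref{prop:lower} near $\varsigma_0$, with $K$
large enough to contain $K_0$ and, in the first case of (AH), the support of
$\lambda^\epsilon$. The total cost per unit time is at most
\[
 e_*(\varsigma_0)+a\bar A\le e_*(\varsigma_0)-\alpha(\varsigma-\varsigma_0).
\]
Letting $\alpha\to\alpha_0$ concludes the proof.
\end{proof}

\appendix

\section{Construction of the gauges}\label{app:gauge}

We prove Lemma~\ref{lem:gauge}.

\medskip\noindent\textbf{Step 1: Existence.}
Let $\theta_0:=\kappa|\beta|<1$, and let $U^0(y)$ be the infimum of
$\theta_0\ell-\beta w$ over paths from $0$ to $y$. This functional is nonnegative on
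loops, so closing a path by a segment shows that $U^0$ is finite. Also,
$U^0(y')-U^0(y)$ is at most the value of the functional on the segment from $y$ to
$y'$. Hence $U^0$ is locally Lipschitz, and
$\ip{\beta c+\nabla U^0,v}\le\theta_0|c||v|$ for all $v$ wherever $U^0$ is
differentiable. Thus $U^0$ is a $\beta$-gauge.

\medskip\noindent\textbf{Step 2: Gluing.}
Let $U$ satisfy the gauge inequality outside a ball, and let $k$ exceed the supremum
of $|U-U^0|$ on that ball. The function $\max\{U-k,\min\{U^0,U+k\}\}$ is within $k$
of $U$ and equals $U^0$ on the ball. Its gradient is almost everywhere $\nabla U$ or
$\nabla U^0$, so it is a $\beta$-gauge. We may therefore assume that $U$ itself is a
$\beta$-gauge, with some constant $\theta_1<1$.

\medskip\noindent\textbf{Step 3: Smoothing.}
Let $m:=|c|+\epsilon$ and $r:=m/(1+m^2)$. By (GB), $\|Dc\|\le Lm/r$, and $r$ is
$L$-Lipschitz. Let $\delta$ be small in terms of $L$; constants $C$ in this step do
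not depend on $\delta$. On the ball of radius $2\delta r(x)$ around $x$, the
functions $r$ and $m$ stay within a factor $2$ of their values at $x$, and
$|c-c(x)|\le C\delta m(x)$.

Take a smooth Whitney partition of unity $(\psi_k)$ for the slowly varying scale
$\delta r$; see~\cite[Thm.\,1.4.10]{H}. Each $\psi_k\ge0$ is supported in a ball of
radius $\delta r(x_k)$ around a point $x_k$, these balls have bounded overlap, and
$\|D^j\psi_k\|\le C(\delta r(x_k))^{-j}$ for $j=1,2$. Let $U^{(k)}$ be the
mollification of $U$ at scale $\delta^2r(x_k)$. Since $|\nabla U|\le Cm$, we have on
the support of $\psi_k$
\[
 |\beta c+\nabla U^{(k)}|\le\theta_1|c|+C\delta m,\qquad
 |U^{(k)}-U|\le C\delta^2rm,\qquad\|D^2U^{(k)}\|\le\frac{Cm}{\delta^2r}.
\]
Set $U_\epsilon:=\sum_k\psi_kU^{(k)}$. Then $|U_\epsilon-U|\le C$, because $rm\le1$.
Since $\sum_k\nabla\psi_k=0$,
\[
 \nabla U_\epsilon=\sum_k\psi_k\nabla U^{(k)}+\sum_k(U^{(k)}-U)\nabla\psi_k ,
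\]
and the last sum is at most $C\delta m$ in norm. Hence
$|\beta c+\nabla U_\epsilon|\le(\theta_1+C\delta)m$. Likewise, using
$\sum_kD^2\psi_k=0$, we get $\|D^2U_\epsilon\|\le C\delta^{-2}m/r=C\delta^{-2}(1+m^2)$.
It remains to fix $\delta$ with $\theta_1+C\delta<1$.\qed

\section{Recurrence and the invariant density}\label{app:prob}

We prove Lemma~\ref{lem:inv}. Let $\Lambda:=\epsilon\Delta+\ip{c,\nabla}$ and
$\phi(x):=\sqrt{1+\ip{x,\Gamma x}}$. The first two derivatives of $\phi$ are bounded.
By (CF), for small $\eta>0$ there is $a_0>0$ such that $f:=\Exp{\eta\phi/\epsilon}$
satisfies
\[
 \epsilon\Lambda f\le-2a_0f+\Exp{C/\epsilon}.
\]
This gives nonexplosion and a unique invariant law~\cite[Ch.\,3--4]{Kh}. For some
constant $C_1$, it also gives
\[
 \ee^xf(X_s)\le\Exp{-2a_0s/\epsilon}f(x)+\Exp{C_1/\epsilon},\qquad\int f\dd\linv\le\Exp{C_1/\epsilon}.
\]
Choose $K_0$ so that $\eta\phi\ge C_1+2a_0$ outside it. Then $\linv(K_0)\ge\frac12$ by
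Markov's inequality, and $\ee^xf(X_1)\le\Exp{-a_0/\epsilon}f(x)$ for $x\notin K_0$.
Iterating the last inequality gives the bound on $\pp\{X_1,\dots,X_n\notin K_0\}$.

The invariant law has a positive continuous density in
$\mathrm W^{1,2}_{\mathrm{loc}}$; see~\cite[Ch.\,1]{BKRS}. The function
$u(y):=\rho^\epsilon(\epsilon y)$ is a weak solution of
$\dv(\nabla u-c(\epsilon y)u)=0$, whose coefficients are bounded uniformly in
$\epsilon$ while $\epsilon y$ stays in a compact set. Harnack's
inequality~\cite[Thm.\,8.20]{GT} therefore holds on unit balls in that region, with
a uniform constant. Chaining $O(\epsilon^{-1})$ such balls gives
$\sup_K\rho^\epsilon\le\Exp{C/\epsilon}\inf_K\rho^\epsilon$ for any ball
$K\supseteq K_0$. Since $\frac12\le\int_K\rho^\epsilon\le1$, we conclude that
$\log\rho^\epsilon=O(\epsilon^{-1})$ on $K$.\qed

\end{document}
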